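# Gluing pseudoholomorphic quilted disks in all codimensions and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a gluing theorem for arbitrary broken pseudoholomorphic quilted disks, with no restriction on dimension, codimension or regularity. The glued solutions and the obstruction map have complete asymptotic expansions in the neck lengths. We deduce that the regular part of the compactified moduli space is a smooth manifold with generalized corners, as expected by Joyce.

## 1. Introduction

### Previous results

Ma'u [Ma, Theorem 1] glues broken quilted disks whose components are regular and isolated, in the four configurations with a single gluing parameter. She obtains a continuous map from a half-line onto the nearby part of the one-dimensional moduli space. This underlies the $A_\infty$ functors of Ma'u, Wehrheim and Woodward [MWW], which use moduli spaces of dimension at most one.

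More is known for other domains.

* Fukaya, Oh, Ohta and Ono [FOOO] show that all derivatives of a glued nodal curve with respect to the neck length $T$ decay exponentially, at a small auxiliary rate. This gives smooth charts in the coordinate $1/T$.
* Large [La] uses such estimates to make regular compactified Floer moduli spaces into smooth manifolds with corners. For polygons see [PS, Theorem 8.5].
* Fukaya [Fu] constructs Kuranishi structures with ordinary corners on moduli spaces of quilted strips and drums.
* Obstruction bundle gluing [HT] computes leading terms of the obstruction map. See [DY] for a recent account in Morse theory.

These results do not describe the higher-dimensional moduli spaces of quilted disks. There the neck lengths satisfy linear relations, which produce toric singularities [MW], and the coordinates $1/T$ destroy the toric form of these relations. Joyce introduced manifolds with generalized corners (*g-corners*) partly with this example in mind. He stated the expectation that moduli spaces of quilted curves have g-corners [J1, §1]. He also proposed that neck stretching should give canonical *analytic corners* [J2]. Pardon [Pa] describes work in progress on that proposal.

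### New results

1. Every broken quilted disk has a finite-dimensional local model, and the gluing map is a homeomorphism onto a neighbourhood (Theorem 1).
2. The gluing and obstruction maps have expansions to all orders in the functions $T^je^{-\mu T}$, jointly in all necks. The exponents are generated by the spectra of the asymptotic operators and the rate at which the perturbation data converge. In particular, we obtain the optimal decay rate for all derivatives.
3. The regular part of the compactified moduli space has a canonical atlas, compatible with the product decompositions of its faces. It also has a compatible $C^\infty$ structure with g-corners (Theorem 2).

Ma'u's theorem is the case $n=m=0$, $\dim V_\Gamma=1$ of Theorem 1. Our results also hold for Floer trajectories and polygons. To my knowledge the expansions are new even there.

As in [Ma], we treat breaking at nondegenerate chords, and not sphere or disk bubbles. At non-regular points our result is local.

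Solving separately on the necks and on their complement is a classical idea; see [FOOO] and [KM, Chapters 18–19]. The asymptotic analysis follows the methods of Agmon–Nirenberg [AN] and Melrose [Me]. The final smoothing argument adapts Whitney's [Hi, Chapter 2].

## 2. Setting and statements

### 2.1. The equation

Fix compact symplectic manifolds, a Lagrangian correspondence $L_{AB}$, generalized Lagrangians $\underline L_0,\dots,\underline L_d$, Floer data and consistent perturbation data, as in [Ma, §§3–4]. Write the equation $(du-Y)^{0,1}=0$ on a quilted surface $S$ as $\mathcal F_S(u)=0$. The generalized intersection points, which we call *chords*, are nondegenerate and hence finite in number.

All strips have width one, so a quilted end folds to an ordinary half-strip in a product manifold. Near a chord $x$, choose $t$-dependent coordinates centred at $x(t)$ and unitary at the origin, in which both Lagrangians are $\mathbb R^N\subset\mathbb C^N$. On an end the equation becomes
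$$\mathcal F(u):=\partial_su+A_xu+Q(t,u,\partial_tu)=0,\qquad u(s,0),\,u(s,1)\in\mathbb R^N. \tag{1}$$
Here $A_x$ is $i\partial_t$ plus a symmetric matrix depending on $t$. It is self-adjoint and invertible, with discrete spectrum. The function $Q$ is smooth and vanishes to second order at $(u,\partial_tu)=0$.

Let $\Lambda_x\subset[0,\infty)$ be the additive monoid generated by the absolute values of the eigenvalues of $A_x$. Its bounded subsets are finite. Its least positive element is the spectral gap $\delta_x$.

### 2.2. Broken quilts

A *broken quilted disk* $\mathbf u$ is indexed by a rooted ribbon tree $\Gamma$ in which each path from a leaf to the root meets exactly one colored vertex.

* Colored vertices carry pseudoholomorphic quilted disks.
* Uncolored vertices of valence at least three carry polygons.
* Uncolored bivalent vertices carry nonconstant Floer strips modulo translation.

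The asymptotic chords match along the set $E$ of finite edges. Let $\overline{\mathcal M}$ be the space of such objects with fixed external chords, with the Gromov topology. Using trees without colored vertices gives the spaces of broken polygons and Floer trajectories. Everything below applies to those as well.

Let $D_{\mathbf u}$ be the direct sum of the linearized operators of the components, including variations of their domain moduli. Put
$$n=\dim\ker D_{\mathbf u}-\#\{\text{strip components}\},\qquad m=\dim\operatorname{coker}D_{\mathbf u}.$$
We call $\mathbf u$ *regular* if $m=0$.

Let $V_\Gamma\subset\mathbb R^E$ be the linear space of edge lengths for which all colored vertices have the same distance from the root vertex. Put $\overline{\mathbb R}=(-\infty,\infty]$, and let $X_\Gamma$ be the closure of $V_\Gamma$ in $\overline{\mathbb R}^E$. The space $V_\Gamma$ contains a strictly positive vector, so $X_\Gamma$ contains $\infty=(\infty,\dots,\infty)$.

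The following standing conditions spell out the smoothness and consistency of the families in [Ma, §§3.2, 4.1]. The origins of the ends are shifted as in [Ma, §5.1]. A neck of length $\ell$ has gluing parameter $e^{-\kappa\ell}$, for a fixed $\kappa>0$.

**(D1)** Near a stable domain of type $\Delta$, the domains are parametrized by the moduli $r$ of the components and by neck lengths $\ell\in X_\Delta$ near $\infty$. Outside a fixed compact part of the components, the equation is Floer's equation. On that compact part, the complex structure and perturbation data are restrictions of a smooth family of such data in the variables $(r,(e^{-\kappa\ell_a})_a)$. Seams have collars with antiholomorphic reflection. On broken domains, the charts and data are products of those of the components.

**(D2)** Near a domain $b$ common to two such charts, the following are smooth in $(r,e^{-\kappa\ell})$: the new moduli $r'$, the new lengths that are finite at $b$, the differences $\ell'_a-\ell_a$ at the nodes of $b$, and the identification of the surfaces over compact subsets of $b$. Far out on each end, this identification is a translation.

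Condition (D2) expresses that gluing in stages agrees with gluing all at once.

Let $S$ be the disjoint union of the domains of the components of $\mathbf u$, with the strips parametrized. Each $e\in E$ has two *inner ends*, which we write as $[0,\infty)\times[0,1]$ and $(-\infty,0]\times[0,1]$. For $T\in(20,\infty]^E$, form $S_T$ by identifying $s\in[0,T_e]$ on the first end with $s-T_e$ on the second and discarding the rest of both ends. If $T_e=\infty$, the neck is the union of the two ends.

Deleting the strip vertices of $\Gamma$ gives a stable tree $\Delta$. Each $\ell_a$ is a constant plus the sum of the $T_e$ over the edges subdividing $a$. This summation map is continuous and open. Hence the condition $\ell\in X_\Delta$ reads $T\in T^0+X_\Gamma$ for a constant $T^0\in\mathbb R^E$. The smooth family in (D1) defines an equation on $S_T$ for all large $T$, whether or not this condition holds.

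### 2.3. Standard facts

We use the following facts; see [WW], [RS] and [Ma, §4].

**(F1)** Cauchy–Riemann operators on quilts satisfy elliptic regularity and the elliptic estimates, up to boundaries and seams. With nondegenerate ends they are Fredholm $H^{k+1}\to H^k$, with the same kernel and cokernel as on $W^{1,p}$. On $\mathbb R\times[0,1]$, the operator $\partial_s+A_x$ is an isomorphism $H^{k+1}\to H^k$.

**(F2)** Solutions converge exponentially, with all derivatives, on the ends. A solution on a long strip with small energy, or with small $H^3$ norm in the coordinates (1), decays exponentially towards the middle. The constants are independent of the length.

**(F3)** The Gromov topology is Hausdorff and second countable. Convergence $\mathbf u_i\to\mathbf u$ means that the $\mathbf u_i$ have representatives on surfaces $S_{T_i}$ such that $T_i\to\infty$, the moduli converge, the maps converge in $C^\infty_{\rm loc}(S)$, and no energy is lost on necks or ends. By (F2), no $H^3$ norm is lost there either.

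### 2.4. Polyhomogeneous functions

The *monomials* associated with a chord $x$ are
$$e^{-\kappa T},\qquad e^{-\delta_xT},\qquad T^je^{-\mu T}\quad(j\in\mathbb Z_{\ge0},\ \delta_x<\mu\in\Lambda_x),$$
extended by zero at $T=\infty$. Each edge $e$ is labelled by a chord, and we write $\Lambda_e,\delta_e$ accordingly.

**Definition.** Let $W,W'$ be Banach spaces and let $U$ be any subset of $W\times\overline{\mathbb R}^E$. A map $g:U\to W'$ is *polyhomogeneous* (*phg*) if, for every $k$, each point of $U$ has a neighbourhood on which
$$g(y,T)=\tilde g(y,\mathbf m(T)).$$
Here $\mathbf m$ is a finite list of monomials in the variables $T_e$, and $\tilde g$ is a $C^k$ map on an open set.

Suppose $U$ is open and contains $(0,\infty)$. For every $K$, Taylor's formula gives, near that point,
$$g(y,T)=\sum_{\sum_e\mu_e\le K}e^{-\mu\cdot T}p_\mu(y,T)+O\big(e^{-K\min_eT_e}\big),\qquad \mu_e\in\Lambda_e+\kappa\mathbb Z_{\ge0}. \tag{2}$$
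The $p_\mu$ are polynomials in $T$. They are unique, and so are smooth in $y$ because $k$ is arbitrary. The expansion may be differentiated any number of times.

If a derivative $\partial^I$ in $(y,T)$ involves $T_e$ for every $e$ in a subset $E'$, the chain rule gives
$$\|\partial^Ig\|\le C_I\exp\Big(-\sum_{e\in E'}\min(\kappa,\delta_e)\,T_e\Big). \tag{3}$$

### 2.5. The theorems

**Theorem 1.** *Let $\mathbf u\in\overline{\mathcal M}$ be arbitrary. There are an open neighbourhood $U$ of $(0,\infty)$ in $\mathbb R^n\times\overline{\mathbb R}^E$, a phg map $\mathfrak s:U\to\mathbb R^m$, and, for each zero $(y,T)$ of $\mathfrak s$, a solution $u_{y,T}$ on $S_T$ with domain modulus $r(y,T)$, with the following properties.*

*(a) The map $\psi(y,T)=[r(y,T),u_{y,T}]$ is a homeomorphism from*
$$Z=\{(y,T)\in U:\ T\in T^0+X_\Gamma,\ \mathfrak s(y,T)=0\}$$
*onto an open subset of $\overline{\mathcal M}$, and $\psi(0,\infty)=\mathbf u$.*

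*(b) The modulus $r(y,T)$ is phg. Near each zero of $\mathfrak s$, the restriction of $u_{y,T}$ to any compact subset of the domain is phg with values in $C^j$, for every $j$.*

*(c) If $\mathbf u$ is regular, then so is every $\psi(y,T)$.*

In (b), the targets are embedded in Euclidean space, and finite necks of nearby lengths are identified by a smooth stretching. Thus (2) and (3) always hold for $\mathfrak s$. They hold for the glued maps when $\mathbf u$ is regular.

**Theorem 2.** *The regular locus $\overline{\mathcal M}^{\rm reg}$ is open in $\overline{\mathcal M}$.*

*(a) The charts of Theorem 1 at regular points, taken over all auxiliary choices, form an atlas modelled on the spaces $\mathbb R^n\times X_\Gamma$. Near any quilt $\mathbf v$, a transition map has the form*
$$y'=g(y,T),\qquad T'_e=\begin{cases}T_e+g_e(y,T)&\text{if $e$ is a node of $\mathbf v$},\\ g_e(y,T)&\text{otherwise},\end{cases} \tag{4}$$
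*with $g$ and $g_e$ phg. On each face, this atlas restricts to the product of the atlases of the corresponding moduli spaces.*

*(b) Let $k\ge1$ and $0<k\rho<\min(\kappa,\min_x\delta_x)$. The coordinates $q_e=e^{-\rho T_e}$ make each component of $\overline{\mathcal M}^{\rm reg}$ a $C^k$ manifold with g-corners.*

*(c) There is a $C^\infty$ structure with g-corners in the sense of [J1], compatible with this $C^k$ structure. On any compact open subset, it is unique up to diffeomorphism.*

Suppose, for example, that bubbling is excluded and the data are regular. Then the compactified moduli space in each homotopy class is a compact smooth manifold with g-corners, whatever its dimension.

Non-simplicial local models appear already for $d=2$, where the multiplihedron is an interval. Join a triangle to two quilted disks and insert a Floer strip in each neck. The relation is $T_1+T_2=T_3+T_4$, so
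$$X_\Gamma=\{q\in[0,\infty)^4:\ q_1q_2=q_3q_4\}.$$

## 3. Calculus of polyhomogeneous maps

Phg maps are closed under composition with smooth maps and under substitution of phg maps for $y$. They are also closed under substitutions of the form (4), because a monomial in $T+g$ is a smooth function of $g$ and of monomials in $T$.

**Lemma 3.** *Let $g(w,y,T)$ be phg, with $w$ in an open subset of a Banach space. Near a zero at which $D_wg$ is invertible, the zero set is the graph of a phg map $w(y,T)$.*

*Proof.* Apply the implicit function theorem to a $C^1$ representative $\tilde g$. This gives a unique continuous local solution, along which $D_wg$ is invertible. At any point of its graph, apply the theorem to a $C^k$ representative. By uniqueness, the solution is locally a $C^k$ function of $y$ and monomials. ∎

The next lemma lets us prove expansions without differentiating them.

**Lemma 4.** *Fix a chord and write $\Lambda=\Lambda_x$, $\delta=\delta_x$. Let $B$ be an open ball in a Banach space, and let $g:B\times(T_*,\infty)\to W'$ be smooth with every derivative bounded. Suppose that for every $K$,*
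$$g=\sum_{\mu\in\Lambda,\ \mu\le K}e^{-\mu T}p_\mu+O(e^{-KT})$$
*uniformly on $B$, where each $p_\mu$ is a polynomial in $T$ whose coefficients are bounded functions on $B$. Suppose $p_0$ and $p_\delta$ do not depend on $T$. Then $g$ extends to a phg map on $B\times(T_*,\infty]$.*

*Proof.* Call a smooth map *tame* if it and each of its derivatives is $O(e^{\varepsilon T})$ for every $\varepsilon>0$. On the convex sets $B\times[T,T+1]$ we have the interpolation inequality
$$\|h\|_{C^j}\le C\|h\|_{C^0}^{1-j/l}\|h\|_{C^l}^{j/l}.$$
It follows from the one-variable inequality by restriction to segments and polarization. Consequently, if $h$ is tame and $O(e^{-\gamma T})$, then every derivative of $h$ is $O(e^{-\gamma'T})$ for all $\gamma'<\gamma$.

Suppose $h$ is tame and $h=p+O(e^{-\gamma T})$, where $\gamma>0$ and $p$ is a polynomial of degree less than $l$. Put
$$\nabla h(T)=h(T)-h(T+1),\qquad \Sigma h(T)=\sum_{i\ge0}h(T+i).$$
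Then $\nabla^lh$ is tame and decays exponentially, so all its derivatives decay exponentially. The same therefore holds for $\Sigma^l\nabla^lh=h-p$. Hence the coefficients of $p$ are smooth, with bounded derivatives.

Apply this successively, for $\mu\in\Lambda$, to
$$h=e^{\mu T}\Big(g-\sum_{\nu<\mu}e^{-\nu T}p_\nu\Big).$$
This map is tame by induction and the first paragraph. So all coefficients are smooth, and the expansion holds for all derivatives.

For $K>k\delta$, the remainder is therefore a $C^k$ function on $B$ and of $q=e^{-\delta T}$, extended by zero for $q\le0$. The finite sum is a smooth function on $B$ and of monomials. ∎

## 4. The expansion on one neck

Fix a chord and drop it from the notation. Write $H^k$ for the Sobolev space on $\mathbb R\times[0,1]$, and $H^k(I)$ for that on $I\times[0,1]$. Functions to which $\mathcal F$ or $A$ is applied satisfy the boundary conditions in (1). Fix a smooth cutoff $\chi(s)$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

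Since $H^2$ is a Banach algebra, $\mathcal F:H^3\to H^2$ is smooth near $0$, with every derivative bounded on a fixed ball. Its derivative at $0$ is invertible. So there is a ball $\mathcal B\subset H^3$ about $0$ on which
$$\|v-v'\|_{H^3}\le C\|\mathcal F(v)-\mathcal F(v')\|_{H^2},\qquad \|D\mathcal F(v)^{-1}\|\le C. \tag{5}$$
Let $G$ be the local inverse of $\mathcal F$. It commutes with the translations $\tau_Tf(s,t)=f(s-T,t)$.

Let $B$ be a small ball of pairs $f=(f_+,f_-)$ in $H^2$, with $f_+$ supported in $0\le s\le1$ and $f_-$ in $-1\le s\le0$. Put
$$v_{f,T}=G(f_++\tau_Tf_-).$$

**Proposition 5.** *If $B$ is small enough, then for every compact interval $I\subset(1,\infty)$ and every $k$, the map*
$$(f,T)\longmapsto v_{f,T}|_I\in H^k(I)$$
*is phg on $B\times(\max I+4,\infty]$, with value $G(f_+)|_I$ at $T=\infty$. The mirror statement holds for $\tau_{-T}v_{f,T}$ on $-I$.*

*Proof.* Throughout, constants and degrees of polynomials are uniform in $f\in B$, and all coefficients are bounded in $f$. We verify the hypotheses of Lemma 4.

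**Step 1: all derivatives are bounded.** Fix $T_1>\max I+4$. For small $h$, put $\phi_h(s)=s+h\chi(s-T_1+3)$. Then $\tilde v=v_{f,T_1+h}\circ\phi_h$ is the unique small solution of
$$(\phi_h')^{-1}\partial_s\tilde v+A\tilde v+Q(\tilde v)=f_++\tau_{T_1}f_-.$$
The left side is smooth in $(h,\tilde v)$. Up to translation, it is independent of $T_1$. By the implicit function theorem, $\tilde v\in H^3$ is smooth in $(f,h)$, with each derivative bounded independently of $T_1$.

Near $I$ we have $\tilde v=v_{f,T_1+h}$, and this function solves (1). Apply the elliptic estimates to (1), and then successively to its derivatives in $(f,h)$. This gives the same smoothness and bounds in every $H^k(I)$.

**Step 2: asymptotics at one end.** Put $a_0=G(f_+)$ and $L=D\mathcal F(a_0)$. The notation $O(e^{-\gamma s})$ refers to the norm in $H^k([s,s+1])$ as $s\to+\infty$. Here $k=3$ for unknowns and $k=2$ for right-hand sides. Polynomials in $s$ have coefficients that are smooth in $t$.

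For $\beta\in\Lambda$, let $\mathcal A_\beta$ be the space of functions that are $H^k$ on each half-strip $s\le s_0$ and have an asymptotic expansion
$$\sum_{\alpha\in\Lambda}e^{(\beta-\alpha)s}c_\alpha\qquad(s\to+\infty)$$
with polynomial $c_\alpha$. Let $\mathcal A_\beta^\circ$ be the subspace on which $c_\alpha=0$ for $\alpha\le\beta$. Products map $\mathcal A_\beta\times\mathcal A_{\beta'}$ to $\mathcal A_{\beta+\beta'}$. We claim that
$$a_0\in\mathcal A_0^\circ,\qquad L^{-1}\mathcal A_\beta^\circ\subset\mathcal A_\beta^\circ. \tag{6}$$

We use two linear facts.

(i) For $\gamma\in\mathbb R$ and a polynomial $c$, the equation $(\partial_s+A-\gamma)\tilde c=c$ has a polynomial solution. It is unique if $\gamma\notin\operatorname{spec}A$. Indeed, on $\ker(A-\gamma)$ we integrate in $s$. On the orthogonal complement we take $\sum_j(-\partial_s)^j(A-\gamma)^{-j-1}c$.

(ii) Suppose $\xi\in H^3$ and $(\partial_s+A)\xi=O(e^{-\gamma s})$ with $\gamma>0$. Then for all $\gamma'<\gamma$,
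$$\xi=\sum_{0<\lambda<\gamma}e^{-\lambda s}\varphi_\lambda+O(e^{-\gamma's}),\qquad A\varphi_\lambda=\lambda\varphi_\lambda.$$
To see this, split $L^2([0,1])$ into the spectral subspaces $\lambda<0$, $0<\lambda<\gamma$ and $\lambda\ge\gamma$. Use variation of constants, integrating from $+\infty$ on the first two and from $0$ on the third. This gives the estimate in $L^2$. The local elliptic estimate gives it in $H^3$.

For small $\gamma_0>0$, the operator $\partial_s+A$ remains invertible with the weight $\cosh(\gamma_0s)$. The inverse function theorem in the weighted spaces gives $a_0=O(e^{-\gamma_0s})$, provided $B$ is small.

Suppose $a_0$ has an expansion modulo $O(e^{-\gamma s})$. Since $Q$ vanishes to second order, $(\partial_s+A)a_0=f_+-Q(a_0)$ has one modulo $O(e^{-(\gamma+\gamma_0)s})$. Remove its terms using (i), and apply (ii). Then $a_0$ has an expansion modulo $O(e^{-(\gamma+\gamma_0/2)s})$. Iterating gives a full expansion.

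For $\xi=L^{-1}\eta$ with $\eta\in\mathcal A^\circ_\beta$, start from $\xi=O(1)$ and iterate in the same way, using $(\partial_s+A)\xi=\eta-DQ(a_0)\xi$. Only the stated decay rates occur, because the set $\{\alpha-\beta:\beta<\alpha\in\Lambda\}$ contains the positive eigenvalues and is closed under adding elements of $\Lambda$. This proves (6).

**Step 3: a formal solution.** We construct three series, for the left end, the right end and the middle of the neck:
$$a=\sum_\beta e^{-\beta T}a_\beta,\qquad b=\sum_\alpha e^{-\alpha T}b_\alpha,\qquad c=\sum_{\alpha,\beta}e^{-\alpha s-\beta(T-s)}c_{\alpha\beta}.$$
All indices run over $\Lambda$.

* Each $a_\beta$ is a polynomial in $T$ with coefficients in $\mathcal A_\beta$.
* Each $b_\alpha$ is of the mirror type in the variable $s'=s-T$, and $b_0=G(f_-)$.
* Each $c_{\alpha\beta}$ is polynomial in $(s,T)$, and $c_{00}=0$.

We require the matching conditions
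$$a_\beta\sim\sum_\alpha e^{(\beta-\alpha)s}c_{\alpha\beta}\quad(s\to+\infty),\qquad b_\alpha\sim\sum_\beta e^{(\beta-\alpha)s'}c_{\alpha\beta}\quad(s'\to-\infty), \tag{7}$$
where $s=s'+T$ is substituted in the second.

Expand $Q$ about $a_0$. The formal equation $\mathcal F(a)=f_+$ becomes, for $\beta>0$,
$$La_\beta+R_\beta=0,\qquad R_\beta=\sum_{j\ge2}\frac1{j!}\sum_{\substack{\beta_1+\dots+\beta_j=\beta\\ \beta_i>0}}D^jQ(a_0)[a_{\beta_1},\dots,a_{\beta_j}]. \tag{8}$$
The sum is finite and lies in $\mathcal A_\beta[T]$. We impose the mirror equations on $b$.

Expanding $Q$ about $0$ defines a double series $\mathcal F(c)$. Its coefficient $\mathcal F(c)_{\alpha\beta}$ is $(\partial_s+A-\alpha+\beta)c_{\alpha\beta}$ plus terms involving only the other $c_{\alpha'\beta'}$ with $\alpha'\le\alpha$ and $\beta'\le\beta$. Suppose the first condition in (7) holds for all indices up to $\beta$. Then Taylor expansion of $D^jQ(a_0)$ about $0$ gives
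$$La_\beta+R_\beta\sim\sum_\alpha e^{(\beta-\alpha)s}\,\mathcal F(c)_{\alpha\beta}. \tag{9}$$
For $\beta=0$ the left side is replaced by $\mathcal F(a_0)$. The mirror formula holds for $b$.

We now induct on $\mu\in\Lambda$. Assume that $a_\nu$ and $b_\nu$ have been constructed for $\nu<\mu$ and solve their equations. Assume also that their expansions define the same $c_{\alpha\beta}$ when $\alpha,\beta<\mu$. By (6), this holds for $\mu=\delta$.

Then (7) defines $c_{\alpha\beta}$ whenever $\min(\alpha,\beta)<\mu$. By (9) and its mirror, $\mathcal F(c)_{\alpha\beta}=0$ for these indices. Since $A$ is invertible, (i) gives a unique polynomial $c_{\mu\mu}$ with $\mathcal F(c)_{\mu\mu}=0$. Put
$$\tilde a_\mu=\chi\sum_{\alpha\le\mu}e^{(\mu-\alpha)s}c_{\alpha\mu}.$$
By (9), $L\tilde a_\mu+R_\mu\in\mathcal A^\circ_\mu[T]$. Define
$$a_\mu=\tilde a_\mu-L^{-1}(L\tilde a_\mu+R_\mu).$$
This solves (8). By (6), it lies in $\mathcal A_\mu[T]$ and has the prescribed coefficients $c_{\alpha\mu}$ for $\alpha\le\mu$. Construct $b_\mu$ symmetrically, using the same $c_{\mu\mu}$. This completes the induction.

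Moreover, $a_\delta$ does not depend on $T$. Indeed, $(\partial_s+A+\delta)c_{0\delta}=0$, and $c_{0\delta}$ is a polynomial in $s'$. So it is killed by a power of $A+\delta$, and hence by $A+\delta$, because $A$ is self-adjoint. Thus $c_{0\delta}$ depends only on $t$. The same holds for $c_{\delta0}$, and therefore for
$$c_{\delta\delta}=-A^{-1}D^2Q(0)[c_{0\delta},c_{\delta0}].$$
Finally, $R_\delta=0$.

**Step 4: the error.** Let $a^K$ and $b^K$ be the truncations to indices at most $K$. On the half-strip $s\le T/2+1$,
$$\|e^{-\beta T}a_\beta\|_{H^3}\le CT^le^{-\beta T/2}$$
for some $l=l(\beta)$. By (8) and Taylor's formula, $\mathcal F(a^K)-f_+$ is $O(e^{-KT/2})$ in $H^2$ of this half-strip. The powers of $T$ are absorbed because every remaining term has total index strictly greater than $K$. The mirror estimate holds for $b^K$ on $s\ge T/2-1$.

On $|s-T/2|\le1$, condition (7) shows that $a^K$ and $b^K$ both differ from
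$$\sum_{\alpha,\beta\le K}e^{-\alpha s-\beta(T-s)}c_{\alpha\beta}$$
by $O(e^{-KT/2})$ in $H^3$. Interpolate between them there with a cutoff. The resulting function $v^K$ satisfies
$$\|\mathcal F(v^K)-f_+-\tau_Tf_-\|_{H^2}=O(e^{-KT/2}),\qquad \|v^K\|_{H^3}\le\|a_0\|_{H^3}+\|b_0\|_{H^3}+o(1).$$
So $v^K\in\mathcal B$ for large $T$, and (5) gives $\|v_{f,T}-v^K\|_{H^3}=O(e^{-KT/2})$.

Elliptic regularity in (8) bounds the coefficients of each $a_\beta$ in $H^{2k}(I)$. Step 1 bounds $v_{f,T}$ there. Interpolating between $L^2$ and $H^{2k}$ gives
$$\|v_{f,T}-a^K\|_{H^k(I)}=O(e^{-KT/4}).$$
Since $K$ is arbitrary, Lemma 4 applies. ∎

## 5. Proof of Theorem 1

### 5.1. An equivalent equation on a fixed surface

We replace the equation on $S_T$ by an equation on $S$. We write formulas on the first end of a neck and use their mirror images on the second.

Put $\theta(s)=\chi(3-s)$ on the inner ends and $\theta=1$ elsewhere on $S$. On a neck put $\chi_T(s)=\chi(s)\chi(T_e-s)$. For a cutoff $\zeta$, write
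$$[\mathcal F,\zeta](w)=\mathcal F(\zeta w)-\zeta\mathcal F(w).$$
This vanishes wherever $\zeta$ is locally $0$ or locally $1$.

Our unknowns are the modulus $r$, a map $w$ on $S$, and a function $v\in H^3(\mathbb R\times[0,1])$ for each neck. Let $f_\pm(w)$ be $[\mathcal F,\chi](w)$ on the two ends of the neck. Consider
$$\Phi_1=\mathcal F(v)-f_+(w)-\tau_{T_e}f_-(w),\qquad \Phi_2=\mathcal F_S(w)-\sum_{\text{inner ends}}[\mathcal F,\theta](v).$$
When $T_e=\infty$, there is one $v$ for each of the two ends, with source $f_+$ or $f_-$ respectively.

If $(w,v)=(\theta u,\chi_Tu)$ for a map $u$ on $S_T$, then
$$\Phi_1=\chi_T\mathcal F_{S_T}(u),\qquad \Phi_2=\theta\mathcal F_{S_T}(u). \tag{10}$$
For arbitrary $(w,v)$, regard $\chi w$ and $\theta v$ at a given end as functions on the infinite strip. Then
$$\mathcal F(\chi w)-\mathcal F(\theta v)=\chi\Phi_2-\theta\Phi_1. \tag{11}$$
Indeed, both $\mathcal F(\chi w)-\chi\Phi_2$ and $\mathcal F(\theta v)-\theta\Phi_1$ equal $[\mathcal F,\chi](w)+[\mathcal F,\theta](v)$.

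Solve $\Phi_1=0$ by $v=v_{f(w),T_e}$ and substitute this into $\Phi_2$. Call the result $\Phi(r,w,T)$.

Choose constants $0<\varepsilon\ll\varepsilon_1\ll1$, depending only on the equations (1). Let $\mathcal W$ be the set of $H^3$ maps on $S$ with the prescribed boundary, seam and asymptotic conditions and with norm less than $\varepsilon$ on each inner end.

**Lemma 6.** *The map $u\mapsto\theta u$ is a bijection onto the zeros of $\Phi(r,\cdot,T)$ in $\mathcal W$, from the set of solutions on $S_T$ that have $H^3$ norm less than $\varepsilon_1$ on each neck and satisfy $\theta u\in\mathcal W$.*

*At such a solution, $(\dot r,\xi)\mapsto(\dot r,\theta\xi)$ identifies the kernels of $D_{(r,u)}\mathcal F_{S_T}$ and $D_{(r,w)}\Phi$. If the second operator is onto, then so is the first.*

*Proof.* If $u$ is such a solution, then (10) and (5) give $\chi_Tu=v_{f(\theta u),T_e}$. So $\Phi=0$.

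Conversely, suppose $\Phi=0$. Then $\|v\|_{H^3}\le C\varepsilon$, so $\chi w$ and $\theta v$ lie in $\mathcal B$. By (11) and (5), $\chi w=\theta v$ at every inner end. In particular, $w=v$ for $1\le s\le2$. Define $u=v$ for $1\le s\le T_e-1$, and $u=w$ elsewhere. The identity $\chi w=\theta v$ gives $(w,v)=(\theta u,\chi_Tu)$. By (10), $u$ is a solution. Its norm on each neck is at most $C\varepsilon<\varepsilon_1$.

For the linear statements, let $\eta$ be an $H^2$ form on $S_T$. Consider the system
$$D\Phi_1=\chi_T\eta,\qquad D\Phi_2=\theta\eta$$
for $(\dot r,\dot w,\dot v)$. Differentiating (11) shows that any solution satisfies $D\mathcal F(\chi w)(\chi\dot w-\theta\dot v)=0$. By (5), $\chi\dot w=\theta\dot v$, so $(\dot w,\dot v)=(\theta\xi,\chi_T\xi)$ for a unique $\xi$. By (10), the system is therefore equivalent to $D\mathcal F_{S_T}(\dot r,\xi)=\eta$.

Since $D_v\Phi_1$ is invertible, we can eliminate $\dot v$. Taking $\eta=0$ identifies the kernels. If $D\Phi$ is onto, the system is solvable for every $\eta$. ∎

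### 5.2. Construction of the chart

Write $\mathbf u=(r^0,u^0)$. We fix translations by hypersurfaces, as in [La, PS]. On each strip component $\sigma$, choose an interior point $z_\sigma$ and a function $h_\sigma$ on the target with
$$h_\sigma(u^0(z_\sigma))=0,\qquad dh_\sigma(\partial_su^0(z_\sigma))\ne0.$$
The differentials of the functions $h_\sigma(u(z_\sigma))$ are independent on $\ker D_{\mathbf u}$. Complete them to a basis of the dual space using $n$ further functions $\mathsf y=(\mathsf y_1,\dots,\mathsf y_n)$ that vanish at $\mathbf u$. We take each $\mathsf y_i$ to be either a coordinate of the modulus of one component or a smooth function of the value of $u$ at one interior point.

Place the origins of the ends beyond all these points and beyond the compact set in (D1). Place them far enough out that Lemma 6 applies to $u^0$. Put $w^0=\theta u^0$.

Use the usual exponential chart and bundle trivialization at $w^0$ [Ma, §4], chosen to agree with the linear ones of (1) on the ends. By (D1), the term $\mathcal F_S(w)$ of $\Phi$ is phg as a map $H^{k+1}\to H^k$ for every $k\ge2$. By Proposition 5, the remaining term is phg from $H^3$ to every $H^k$, and it has fixed compact support. Hence $\Phi$ is phg.

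The derivative of that remaining term is a compact operator $H^3\to H^2$. The Cauchy–Riemann operators along $w^0$ and $u^0$ are homotopic through Fredholm operators. So $D_{(r,w)}\Phi$ at $(r^0,w^0,\infty)$ has the same index as $D_{\mathbf u}$. By Lemma 6 their kernels are isomorphic, so its cokernel has dimension $m$.

Choose a linear map $\iota$ from $\mathbb R^m$ onto a complement of its image, with smooth compactly supported values. Consider the system
$$\Phi(r,w,T)=\iota(o),\qquad h_\sigma(w(z_\sigma))=0\ \text{ for all }\sigma,\qquad \mathsf y(r,w)=y. \tag{12}$$
Its derivative in $(r,w,o)$ is invertible at the base point. By Lemma 3, for $(y,T)$ in a neighbourhood $U$ of $(0,\infty)$, it has a unique solution in a fixed neighbourhood of $(r^0,w^0,0)$, and this solution is phg.

Define $\mathfrak s(y,T)=o(y,T)$. At a zero of $\mathfrak s$, let $u_{y,T}$ be the solution given by Lemma 6.

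**Proof of (c).** If $m=0$, then $D_{(r,w)}\Phi$ is onto throughout $U$. Apply the last statement of Lemma 6.

**Proof of (b).** At a zero of $\mathfrak s$, the map $w=\theta u_{y,T}$ lies in every $H^{k+1}$, by (F1) and (F2). The system (12) is phg at this Sobolev level, and its derivative is still invertible by elliptic regularity. Lemma 3 and uniqueness in $H^3$ show that $w(y,T)$ is phg in $H^{k+1}$ near that zero.

Away from the necks, and within distance $2$ of their boundary slices, $u_{y,T}=w$. On the rest of each neck, $u_{y,T}=v_{f(w),T_e}$, and Proposition 5 applies. For a finite neck, apply it from both ends to intervals covering slightly more than half the neck.

Finally, composition of maps $C^{j+k}\times C^j\to C^j$ is of class $C^k$. So reparametrizing by a smooth or phg family of diffeomorphisms preserves the conclusion.

**Proof of (a).** The map $\psi$ is continuous by (b), by (F2) on the necks, and by the $H^3$ continuity of $w$ on the external ends.

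*Injectivity.* Suppose $\psi$ is not injective for any choice of $U$. Then there are distinct points $p_i,p_i'\in Z$, both tending to $(0,\infty)$, with the same image. Their stable domains agree. So the two representatives can differ only in the positions of the points $z_\sigma$ along the necks and ends of the stable domain. (For Floer trajectories, use the whole chain of strips.)

Along such a neck or end, let $\mathcal E_i(s)$ be the energy of the part preceding the position $s$. Both representatives converge to $u^0$ without loss of energy. Hence the values of $\mathcal E_i$ at the two positions of $z_\sigma$ have the same limit. The function $\mathcal E_i$ is monotone. Since $\partial_su^0(z_\sigma)\ne0$, its derivative is bounded below by a positive constant on an interval of fixed size around the first position. So the distance between the two positions tends to zero.

Both positions are zeros of $h_\sigma\circ u$, whose $s$-derivative is nonzero on a fixed interval there. They therefore coincide for large $i$. Then the neck lengths and the maps agree, and so $p_i=p_i'$. This is a contradiction.

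*Openness.* Shrink $U$ so that $dh_\sigma(\partial_su_p(z_\sigma))\ne0$ for all $p\in Z$. Let $\mathbf u_i\to\psi(p)$, where $p=(y,T)$. Take representatives as in (F3). Move the points $z_\sigma$ by amounts tending to zero so that the conditions $h_\sigma=0$ hold.

We obtain solutions $(r_i,u_i)$ on $S_{T_i}$ with $T_i\in T^0+X_\Gamma$ and $(r_i,T_i)\to(r(p),T)$. By (F3), their neck norms converge to those of $u_p$, and $\theta u_i\to\theta u_p$ in $H^3$. Lemma 6 shows that $(r_i,\theta u_i,0)$ solves (12), with $y_i=\mathsf y(r_i,u_i)\to y$. By uniqueness, $\mathbf u_i=\psi(y_i,T_i)$ for large $i$. Hence $\psi$ is open. ∎

**Remark (the rate is optimal).** Consider a regular $\mathbf u$ with one edge and $\kappa\ge\delta$, and put $y=0$. Suppose that on the second end $u^0=e^{\delta s}\varphi+o(e^{\delta s})$ as $s\to-\infty$, with $\varphi\ne0$.

By (3), $f(w)$ differs from its limit by $O(e^{-\delta T})$. So does $G(f_+(w))$, uniformly on the strip. On the other hand, Step 3 gives $a_\delta=e^{\delta s}\varphi+O(1)$. At a fixed point with $s$ large and $\varphi(t)\ne0$, it follows that
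$$|u_{0,T}-u^0|\ge C^{-1}e^{-\delta T}$$
for large $T$. So the rate $\delta$ in (3) cannot be increased.

## 6. Proof of Theorem 2

Openness of the regular locus follows from Theorem 1(a) and (c).

### 6.1. The canonical atlas

Let $\psi,\psi'$ be charts centred at regular quilts of types $\Gamma,\Gamma'$, and suppose $\psi(p)=\psi'(p')=\mathbf v$. In each chart, the edges of infinite length are the nodes of $\mathbf v$. We work with functions of $(y,T)$ near $p$.

By Theorem 1(b), the quantities $r$ and $e^{-\kappa\ell}$ are phg, and so is $u_{y,T}$ on compact subsets of the domain of $\mathbf v$. By (D2), the same holds in the domain chart used by $\psi'$.

For each strip vertex $\sigma$ of $\Gamma'$, the point $z'_\sigma$ lies in the domain of $\mathbf v$. By the proof of openness above, its position for a nearby quilt is the unique nearby solution $s$ of
$$h'_\sigma(u_{y,T}(s,t_\sigma))=0,$$
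where $t_\sigma$ is the $t$-coordinate of $z_\sigma'$. This position is phg by Lemma 3.

Up to a constant, each $T'_e$ is the distance along a strip between two points, each of which is either such a position or the origin of an end of a stable component. If $T'_e$ is finite at $p'$, both points lie in one component of $\mathbf v$, so $T'_e$ is phg. If $e$ is a node of $\mathbf v$, then $T'_e$ is $T_e$ plus two signed distances measured in the adjacent components, and both are phg.

Finally, $y'$ consists of coordinates of $r'$ and functions of the values of $u_{y,T}$ at points with phg positions. So $y'$ is phg. This proves (4).

Now consider a face, obtained by setting $T_e=\infty$ for the edges of a contraction $\Gamma_1$ of $\Gamma$. Cutting these edges divides $\Gamma$ into subtrees $\Gamma_\sigma$. Forgetting their lengths maps $V_\Gamma$ onto $\prod_\sigma V_{\Gamma_\sigma}$, with kernel $V_{\Gamma_1}$. This kernel contains a vector that is positive on all the cut edges. Hence the face of $X_\Gamma$ is $\prod_\sigma X_{\Gamma_\sigma}$.

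On this face the equations decouple, by (D1). Each coordinate $\mathsf y_i$ and each remaining $T_e$ belongs to one subtree, and together they are the coordinates of gluing charts for the subtrees. So the restricted chart is a product chart. This proves (a).

### 6.2. Toric local models

Let $P_\Gamma\subset V_\Gamma^*$ be the monoid generated by the functions $T_e$. Identify $V_\Gamma$ with the space of height functions on the vertices that vanish at the colored vertices, or at the root vertex if there are none. Then $T_e$ is the difference of the heights at the two ends of $e$.

The generators are thus the columns of an incidence matrix with some rows deleted. Such a matrix is totally unimodular. By Carathéodory's theorem, an integral point of the cone they span is a nonnegative combination of linearly independent generators. By Cramer's rule, the coefficients are integers. So $P_\Gamma$ is saturated. It has no nonzero units, since $V_\Gamma$ contains a strictly positive vector. Hence $P_\Gamma$ is a toric monoid.

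The coordinates $q_e=e^{-\rho T_e}$ identify $V_\Gamma$ with $\operatorname{Hom}(P_\Gamma,(0,\infty))$. Taking closures gives
$$X_\Gamma=\operatorname{Hom}(P_\Gamma,[0,\infty)),$$
which is Joyce's local model. A function on $\mathbb R^n\times X_\Gamma$ is $C^k$ if it is locally the restriction of a $C^k$ function of $(y,q)$. For $k=\infty$ this is the definition in [J1].

Under the hypothesis of (b), each monomial is a constant times $q^\gamma(\log q)^j$ with $\gamma>k$. So phg functions are $C^k$. At a node, (4) reads $q'_e=q_e\,e^{-\rho g_e}$, which is $q_e$ times a positive $C^k$ function. This proves (b).

### 6.3. Smoothing

Call a homeomorphism between open subsets of models a *$C^k$ diffeomorphism* if it and its inverse have the form (4) with $C^k$ functions. For $k=\infty$, these are diffeomorphisms in Joyce's sense. We enlarge our atlas by all such changes of chart.

The vector space $\mathbb V=\mathbb R^n\times V_\Gamma$ acts on the model $\mathsf X=\mathbb R^n\times X_\Gamma$ by translation of $(y,T)$. The action extends smoothly to the ambient $(y,q)$-space and has a dense open orbit in $\mathsf X$. Write $D_{\mathbb V}$ for the derivative along the action.

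Let $p\in\mathsf X$, and let $\Gamma_p$ be obtained by contracting the edges that are finite at $p$. A linear complement to $V_{\Gamma_p}$ in $\mathbb V$ identifies a neighbourhood of $p$, smoothly and equivariantly, with an open subset of some $\mathbb R^{n'}\times X_{\Gamma_p}$. In such coordinates, a $C^k$ diffeomorphism has the form
$$p\longmapsto p+\gamma(p).$$
The function $\gamma$ is $C^k$. It takes values in $\mathbb V$, because it does so on the dense orbit.

We need two observations.

(A) *If $\gamma$ is smooth, then the inverse map is smooth.* Write the inverse as $p+\gamma'(p)$. By the chain rule on the dense orbit and continuity, $1+D_{\mathbb V}\gamma$ is invertible everywhere. Now $\gamma'(p)$ solves $h+\gamma(p+h)=0$. Apply the implicit function theorem, with $p$ in the ambient space.

(B) *If $g:\mathsf X\to\mathbb V$ is $C^k$ and compactly supported, with $\sup\|D_{\mathbb V}g\|<1$, then $p\mapsto p+g(p)$ is a $C^k$ diffeomorphism.* Indeed, $h+g(p+h)=0$ has a unique solution by the contraction principle. That solution is $C^k$ in $p$ by the implicit function theorem.

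**Lemma 7.** *Let $\phi:O\to\mathsf X$ be a $C^k$ chart. Let $O'\subset O$ be open with a compatible smooth atlas, and let $\mathsf K\subset O'$ be compact. There is an arbitrarily $C^1$-small function $g:O\to\mathbb V$, compactly supported in $O'$, such that $\phi+g$ is a $C^k$ chart with the same image. It is smooth near $\mathsf K$ and wherever $\phi$ was smooth.*

*Proof.* Call a locally defined $g$ *good* if $\phi+g$ is smooth. Two good functions differ by a smooth function. A good function plus a smooth function is good.

Near a point of $\mathsf K$, write $\phi(p)=p+\gamma(p)$ in a smooth chart. Mollify an ambient extension of $\gamma$ to obtain $\tilde\gamma$. Then $\tilde\gamma-\gamma$ is good and arbitrarily $C^1$-small.

Fix finitely many smooth cutoffs $\zeta_j$, compactly supported in such neighbourhoods, with sum $1$ near $\mathsf K$. Choose small good functions $g_j$ on these neighbourhoods, and put $g=\sum_j\zeta_jg_j$.

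Near $\mathsf K$ we can locally write $g=g_i+\sum_j\zeta_j(g_j-g_i)$, so $g$ is good there. Where $\phi$ is smooth, every $g_j$ is smooth, so $g$ is again good. Observation (B) shows that $\phi+g$ is a chart with the same image. ∎

**Existence in (c).** Choose countably many charts $\phi_i:O_i\to\mathsf X_i$ and compact sets $\mathsf K_i\subset O_i$ whose interiors cover the space. Suppose that $\phi_1,\dots,\phi_{i-1}$ have been made smoothly compatible on neighbourhoods of $\mathsf K_1,\dots,\mathsf K_{i-1}$.

Apply Lemma 7 to $\phi_i$ and the compact set $\mathsf K_i\cap\bigcup_{j<i}\mathsf K_j$. By (A), the new $\phi_i$ is smoothly compatible with the earlier charts on an open neighbourhood $O''$ of this set. The compact sets $\mathsf K_i\setminus O''$ and $\mathsf K_j\setminus O''$ are disjoint for $j<i$. So we can shrink the neighbourhoods until all new overlaps lie in $O''$.

This completes the induction. The resulting charts, restricted to the interiors of the $\mathsf K_i$, form a smooth atlas.

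**Uniqueness in (c).** Let $\mathcal S$ and $\mathcal S'$ be two compatible smooth structures on a compact open subset. Cover it by finitely many compact sets $\mathsf K_i\subset O_i'\Subset O_i$, where $\phi_i:O_i\to\mathsf X_i$ is an $\mathcal S'$-chart.

Put $F_0=\mathrm{id}$. Suppose $F_{i-1}$ is a $C^k$ diffeomorphism close enough to the identity that $F_{i-1}(O_i')\subset O_i$. Apply Lemma 7 to $\phi=\phi_i\circ F_{i-1}$ on $O_i'$, with the structure $\mathcal S$ and the compact set $\mathsf K_i$. Define $F_i=\phi_i^{-1}\circ(\phi+g)$ on $O'_i$, and $F_i=F_{i-1}$ elsewhere.

Then $F_i$ is a $C^k$ diffeomorphism, arbitrarily close to $F_{i-1}$. It is smooth from $\mathcal S$ to $\mathcal S'$ near $\mathsf K_1\cup\dots\cup\mathsf K_i$. The last $F_i$ is smooth everywhere, and its inverse is smooth by (A). This proves Theorem 2. ∎

**Remark.** For Floer trajectories and polygons, $X_\Gamma=\overline{\mathbb R}^E$. Every monomial is a smooth function of $1/T$, so (4) recovers the smooth structures with corners of [La, PS]. In the coordinates $e^{-T_e}$, formulas (3) and (4) give a canonical structure with analytic corners, of the kind proposed in [J2].

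## References

[AN] S. Agmon and L. Nirenberg, *Properties of solutions of ordinary differential equations in Banach space*, Comm. Pure Appl. Math. 16 (1963).

[DY] I. Datta and Y. Yao, *An invitation to obstruction bundle gluing through Morse flow lines*, arXiv:2510.10393.

[Fu] K. Fukaya, *Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor*, arXiv:1706.02131.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves*, arXiv:1603.07026.

[Hi] M. Hirsch, *Differential Topology*, Springer, 1976.

[HT] M. Hutchings and C. H. Taubes, *Gluing pseudoholomorphic curves along branched covered cylinders II*, J. Symplectic Geom. 7 (2009).

[J1] D. Joyce, *A generalization of manifolds with corners*, arXiv:1501.00401.

[J2] D. Joyce, *Manifolds with analytic corners*, arXiv:1605.05913.

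[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[La] T. Large, *Spectral Fukaya categories for Liouville manifolds*, Ph.D. thesis, MIT, 2021.

[Ma] S. Ma'u, *Gluing pseudoholomorphic quilted disks*, arXiv:0909.3339.

[MW] S. Ma'u and C. Woodward, *Geometric realizations of the multiplihedron*, arXiv:0802.2120.

[MWW] S. Ma'u, K. Wehrheim and C. Woodward, *$A_\infty$ functors for Lagrangian correspondences*, arXiv:1601.04919.

[Me] R. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.

[Pa] J. Pardon, *Representability in non-linear elliptic Fredholm analysis*, arXiv:2401.00184.

[PS] N. Porcelli and I. Smith, *Bordism of flow modules and exact Lagrangians*, arXiv:2401.11766.

[RS] J. Robbin and D. Salamon, *Asymptotic behaviour of holomorphic strips*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).

[WW] K. Wehrheim and C. Woodward, *Pseudoholomorphic quilts*, J. Symplectic Geom. 13 (2015).
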